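\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\piDIBLL}{\ensuremath{\pi\mathbf{DIBLL}}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bout}[2]{(\nu #2)\,#1\langle #2\rangle}
\newcommand{\sel}[2]{#1.\mathtt{in}_{#2};}
\newcommand{\cas}[3]{#1.\mathtt{case}(#2,#3)}
\newcommand{\letin}[2]{\mathtt{let}\ #1=#2\ \mathtt{in}\ }
\newcommand{\ite}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\comof}{\mathit{comof}}
\newcommand{\tk}[1]{\langle #1\rangle}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bal}{\mathbf{b}}
\newcommand{\nf}{\mathit{nf}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\cpy}{\mathit{copy}}
\newcommand{\DD}{\mathscr{D}}
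\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\rl}[3]{\dfrac{#2}{#3}\;{\scriptstyle[#1]}}

\title{On Session Typing, Polynomial Time, and Counting:\\
A Short Proof of Polytime Soundness and Confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Dal Lago and Giusti's theorem that the processes
typable in their bounded session type system reduce in polynomial time. The
proof does not go through subject reduction. It treats a running process as an
unordered family of separately typed threads, and checks that what the threads
need never exceeds what is offered. The same inequality yields their confluence
theorem. It also shows that the number of reduction steps has a bound which is
independent of the security parameter.
\end{abstract}

\section{Introduction}
Session types~\cite{Honda} describe the protocol that a process follows on each
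of its channels. Caires and Pfenning~\cite{CP} identified them with the formulas
of intuitionistic linear logic, so that communication becomes cut elimination.
Dal Lago and Giusti~\cite{DLG} combined this reading with Bounded Linear
Logic~\cite{GSS} and with randomized primitives, obtaining a calculus for
cryptographic experiments called \piDIBLL. Their central result is
\emph{polytime soundness}: a typable process runs in time polynomial in the
security parameter. It is accompanied by \emph{confluence}, which makes the
outcome independent of the scheduler.

The argument outlined in~\cite{DLG} gives every type derivation a polynomial
weight, shows that each reduct has a derivation of smaller weight, and shows
that weights commute with instantiation of the parameters. The expensive part is
the second, which is a quantitative form of subject reduction. Two communicating
prefixes can lie far apart in a tree of cuts. To type the reduct, one permutes
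cuts until the prefixes meet, using a preservation lemma for each kind of
communication, and the weight has to be followed through all these conversions.

Does a time bound really require a type derivation for the reduct? This paper
shows that it does not. We take the tree of cuts apart and never put it back
together. All we remember is that the pieces offer distinct channels and satisfy
one linear inequality. This has three consequences:
\begin{itemize}
\item No cuts are permuted. The inequality concerns a sum over the pieces, so a
step is checked by looking at the last rules of at most two derivations.
\item No substitution lemma about the typing of data is needed, and weights are
plain numbers. The inequality ignores data, so a single instance of the
derivation controls the runs for \emph{all} values of the security parameter.
\item Confluence needs no induction on typing. The inequality already says that
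no thread other than a server has two partners.
\end{itemize}
Section~\ref{sect:view} shows the idea on an example, and
Section~\ref{sect:calculus} recalls the calculus. Polytime soundness is proved
in Section~\ref{sect:poly}, for the whole calculus and arbitrary environments.
Confluence follows in Section~\ref{sect:conf}. No result of~\cite{DLG}
or~\cite{CP} is used.

\section{A Bird's Eye View on the Argument}\label{sect:view}
Consider a server which tosses coins, and a client which calls it twice:
\begin{align*}
\cdot\,;\cdot&\vdash\ !u(y).\letin{b}{\mathit{flip}()}[y\leftarrow b]
  ::u:{!_{n+2}\BB},\\
u_{n+2}:\BB\,;\cdot&\vdash\
  \bout{u}{y_1}.\bout{u}{y_2}.y_1.y_2.[z\leftarrow y_1]::z:\BB.
\end{align*}
The types allow $n+2$ calls. The prefixes of the two processes do not depend on
$n$, however, so we may do the accounting at $n=1$. The server then
\emph{offers} three tickets for $u$, and the client \emph{needs} three.

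After one call, we regard the same server as offering two tickets, and the rest
of the client needs two. A copy of the server's body has appeared. It offers one
ticket for $y_1$, which the client needs. Offers minus needs is thus unchanged.

In general this difference never decreases. It follows that a server is called
only while it has a ticket left. Hence, if the body of a server is counted once
for each remaining ticket, every step makes the process smaller.

\section{Processes and Their Types}\label{sect:calculus}
This section recalls \piDIBLL\ and fixes our conventions.

\subsection{Terms and Processes}
Polynomials $p,q$ have natural coefficients, and a \emph{substitution} $\rho$
gives natural values to their variables. A \emph{value} $v$ is a term variable,
a boolean or a binary string. A \emph{term} $a$ is a value or has the form
$f_q(v_1,\dots,v_m)$. Each function symbol $f$ comes with a polynomial
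$\comof(f)$. On arguments in its domain, $f_i$ samples from a finite
distribution of values in time at most $\comof(f)(i)$. A closed value evaluates
to itself. Processes are given by
\begin{align*}
P,Q::={}&0\ \big|\ (P\mid Q)\ \big|\ (\nu x)P\ \big|\ x\langle y\rangle.P\
\big|\ x(y).P\ \big|\ !x(y).P\ \big|\ \sel{x}{i}P\ \big|\ \cas{x}{P_1}{P_2}\\
&\big|\ [x\leftarrow v]\ \big|\ x.P\ \big|\ \letin{x}{a}P\ \big|\
\ite{v}{P_1}{P_2},
\end{align*}
where $\mathtt{in}_1,\mathtt{in}_2$ stand for $\mathtt{inl},\mathtt{inr}$. In
the value input $x.P$ the channel $x$ is free, and the term variable of the same
name is bound in $P$. The other binders are the usual ones. Substituting a value
affects terms only.

\subsection{Process Reduction}
The prefixes act on their \emph{subject} $x$ as follows.
\[
\begin{array}{l|ll|ll}
\text{message}&\text{sender}&\text{becomes}&\text{receiver}&\text{becomes}\\\hline
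\text{channel }w&x\langle w\rangle.P&P&x(y).Q&Q\{w/y\}\\
&&&!x(y).Q&Q\{w/y\}\mid{!x(y).Q}\\
\text{label }i&\sel{x}{i}P&P&\cas{x}{Q_1}{Q_2}&Q_i\\
\text{value }v&[x\leftarrow v]&0&x.Q&Q\{v/x\}
\end{array}
\]
\emph{Reduction} $P\to\DD$ relates a process to a finite distribution of
processes. A sender in parallel with a matching receiver reduces as in the
table. A conditional on a boolean reduces to the appropriate branch. If $a$
evaluates to $\{v_i^{r_i}\}_i$, then $\letin{x}{a}P\to\{P\{v_i/x\}^{r_i}\}_i$.
Reduction is closed under parallel composition, restriction and structural
congruence $\equiv$. We write $P\mapsto Q$ if $P\to\DD$ with $Q$ in the support
of $\DD$. As in~\cite{DLG}, a step has unit \emph{cost}, except that a
\texttt{let} also pays for evaluating its term.

\emph{Labelled transitions} $P\xrightarrow{\alpha}\DD$ are generated from the
same actions by the usual early rules of the $\pi$-calculus (PAR, RES, OPEN, COM
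and CLOSE). A label is either $\tau$ or a visible send or receive. A name bound
in a label is chosen fresh, also with respect to any other label under
discussion.

We take $\equiv$ to be the standard congruence. It is generated by
$\alpha$-conversion, the commutative monoid laws for $\mid$ and $0$, and
\[
(\nu x)0\equiv0,\qquad(\nu x)(\nu y)P\equiv(\nu y)(\nu x)P,\qquad
P\mid(\nu x)Q\equiv(\nu x)(P\mid Q)\quad(x\notin\mathit{fn}(P)).
\]
The axioms listed in~\cite{DLG} follow from these. A larger congruence only adds
reductions, so our time bound holds a fortiori for the smaller one.
Distributions are compared up to $\equiv$. Confluence requires this, since
serving two clients in different orders leaves the copies of the server in
different places.

In a typable process, every output of a channel is \emph{bound}: it has the form
$\bout{x}{y}.P$. A \emph{thread} is a bound output, or a process whose outermost
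construct is not $0$, $\mid$, $\nu$ or a channel output. A \emph{server} is a
thread $!x(y).P$. A \emph{redex} is a \texttt{let} or \texttt{if} thread which
can reduce, or a pair of threads consisting of a sender and a matching receiver.
The next lemma is the familiar chemical reading of the semantics~\cite{BB}, and
involves no types.

\begin{lemma}[Locality]\label{lem:local}
Let $Q\equiv(\nu\tilde x)(H_1\mid\dots\mid H_k)$, where the $H_j$ are threads.
Up to $\equiv$, both the reductions and the $\tau$-transitions of $Q$ are
exactly the firings of one redex among the $H_j$; a channel sent in such a
firing is fresh and joins $\tilde x$. The visible transitions of $Q$ are exactly
the actions of one $H_j$ whose subject is outside $\tilde x$. In each case the
other threads are untouched.
\end{lemma}
\begin{proof}
Given a process, rename its unguarded restrictions apart and pull them outward,
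including those of bound outputs. List the remaining parallel components other
than $0$. Each axiom of $\equiv$ preserves this list up to order, renaming of
restricted names, and $\equiv$ on continuations. The rules for $\mid$ and $\nu$
only propagate the action of one item, pair the actions of two, or block a
visible action whose subject is restricted. So every step has the stated form,
by induction on its derivation. Conversely, such an action can be propagated by
these rules from its item or items to the root of $Q$, and a redex can be
brought together by $\equiv$.
\end{proof}

\subsection{Type System}
Ground types are $G::=\BB\mid\mathbb{S}[p]$, and session types are
\[
A,B::=1\ \big|\ A\otimes B\ \big|\ A\multimap B\ \big|\ A\oplus B\ \big|\
A\mathbin{\&}B\ \big|\ {!_pA}\ \big|\ G.
\]
In a judgment $\Gamma;\Delta\vdash P::T$, the environment $\Gamma$ consists of
graded assignments $x_p:A$, the environment $\Delta$ consists of assignments
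$x:A$, and the \emph{offer} $T$ is one assignment $z:C$. The names so declared
are distinct. The operation $\boxplus$ adds grades, $p*\Gamma$ multiplies them
by $p$, and $\sqsubseteq$ compares them pointwise.

\begin{figure}[t]
\small
\begin{gather*}
\rl{1L}{\Gamma;\Delta\vdash P::T}{\Gamma;\Delta,x:1\vdash P::T}\qquad
\rl{1R}{}{\Gamma;\cdot\vdash0::x:1}\qquad
\rl{!L}{\Gamma,x_p:A;\Delta\vdash P::T}{\Gamma;\Delta,x:{!_pA}\vdash P::T}
\\[1ex]
\rl{\cut}{\Gamma_1;\Delta\vdash P::x:A\quad\Gamma_2;\Delta',x:A\vdash Q::T}
  {\Gamma;\Delta,\Delta'\vdash(\nu x)(P\mid Q)::T}\qquad
\rl{\cut^!}{\Gamma_1;\cdot\vdash P::y:A\quad\Gamma_2,x_p:A;\Delta\vdash Q::T}
  {\Gamma;\Delta\vdash(\nu x)(!x(y).P\mid Q)::T}
\\[3ex]
\rl{\otimes R}{\Gamma_1;\Delta\vdash P::y:A\quad\Gamma_2;\Delta'\vdash Q::x:B}
  {\Gamma;\Delta,\Delta'\vdash\bout{x}{y}.(P\mid Q)::x:A\otimes B}\qquad
\rl{\otimes L}{\Gamma;\Delta,y:A,x:B\vdash P::T}
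  {\Gamma;\Delta,x:A\otimes B\vdash x(y).P::T}
\\[1ex]
\rl{\multimap R}{\Gamma;\Delta,y:A\vdash P::x:B}
  {\Gamma;\Delta\vdash x(y).P::x:A\multimap B}\qquad
\rl{\multimap L}{\Gamma_1;\Delta\vdash P::y:A\quad\Gamma_2;\Delta',x:B\vdash Q::T}
  {\Gamma;\Delta,\Delta',x:A\multimap B\vdash\bout{x}{y}.(P\mid Q)::T}
\\[1ex]
\rl{\oplus R_i}{\Gamma;\Delta\vdash P::x:A_i}
  {\Gamma;\Delta\vdash\sel{x}{i}P::x:A_1\oplus A_2}\qquad
\rl{\oplus L}{\Gamma;\Delta,x:A_i\vdash P_i::T\quad(i=1,2)}
  {\Gamma;\Delta,x:A_1\oplus A_2\vdash\cas{x}{P_1}{P_2}::T}
\\[1ex]
\rl{\&R}{\Gamma;\Delta\vdash P_i::x:A_i\quad(i=1,2)}
  {\Gamma;\Delta\vdash\cas{x}{P_1}{P_2}::x:A_1\mathbin{\&}A_2}\qquad
\rl{\&L_i}{\Gamma;\Delta,x:A_i\vdash P::T}
  {\Gamma;\Delta,x:A_1\mathbin{\&}A_2\vdash\sel{x}{i}P::T}
\\[1ex]
\rl{GR}{}{\Gamma;\Delta\vdash[x\leftarrow v]::x:G}\qquad
\rl{GL}{\Gamma;\Delta\vdash P::T}{\Gamma;\Delta,x:G\vdash x.P::T}
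\\[1ex]
\rl{!_pR}{\Gamma;\cdot\vdash P::y:A}{p*\Gamma;\cdot\vdash{!x(y).P}::x:{!_pA}}\qquad
\rl{\cpy}{\Gamma,x_p:A;\Delta,y:A\vdash P::T}
  {\Gamma,x_{p+1}:A;\Delta\vdash\bout{x}{y}.P::T}
\\[3ex]
\rl{\mathit{let}}{\Gamma;\Delta\vdash P::T}{\Gamma;\Delta\vdash\letin{x}{a}P::T}\qquad
\rl{\mathit{if}}{\Gamma;\Delta\vdash P_i::T\quad(i=1,2)}
  {\Gamma;\Delta\vdash\ite{v}{P_1}{P_2}::T}
\end{gather*}
\caption{The rules of \piDIBLL, with the typing of terms erased. Rules $\cut$,
${\otimes}R$ and ${\multimap}L$ require $\Gamma_1\boxplus\Gamma_2\sqsubseteq\Gamma$.
Rule $\cut^!$ requires $(p*\Gamma_1)\boxplus\Gamma_2\sqsubseteq\Gamma$.}
\label{fig:rules}
\end{figure}

The rules are in Figure~\ref{fig:rules}. In~\cite{DLG}, judgments also list the
term and polynomial variables in scope, and the rules $GR$, $\mathit{let}$ and
$\mathit{if}$ have a premise typing their term. We never use this information,
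and erasing it turns every derivation of~\cite{DLG} into one of ours. As usual,
a name bound by a rule is not declared in its conclusion. The rules are
invariant under permutations of names, so such a name can be taken as fresh as
we like. For the same reason we omit the renaming which~\cite{DLG} builds into
$!L$.

The middle block of the figure has six rows. We call the first rule of each row
a \emph{provider rule} and the second a \emph{client rule}. Both type a thread
with subject $x$, and $x$ is the offered name in a provider rule.

\section{Balance and Polytime Soundness}\label{sect:poly}
This section proves the Polytime Soundness Theorem of~\cite{DLG}, in the
following sharper form.

\begin{theorem}[Polytime Soundness]\label{th:poly}
Let $\pi$ be a type derivation for $P$. There is a number $N_\pi$ such that, for
every substitution $\rho$, every reduction sequence $P\rho\mapsto^*Q$ has at
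most $N_\pi$ steps. Its cost is at most $p_\pi(\rho)$, where
\[
p_\pi=N_\pi\cdot\Bigl(1+\sum_{f_q\text{ occurring in }P}\comof(f)(q)\Bigr).
\]
\end{theorem}

We first attach a weight and a balance to derivations. The theorem then follows
from three lemmas about families of derivations.

\subsection{Weight and Balance}
A \emph{skeleton} is a derivation by the rules of Figure~\ref{fig:rules},
without $\cut^!$, in which all polynomials in types and environments are
numbers. Its \emph{weight} $\W(\sigma)$ is $1$ plus the sum of the weights of
its premises, where the premise of $!_pR$ is counted $p$ times.

We turn $\pi$ into a skeleton $\pi^\circ$ in two steps. First set every
polynomial variable in its types and environments to $1$, which preserves all
side conditions. Then replace each $\cut^!$ by a $\cut$ between $!_pR$, applied
to the first premise, and $!L$, applied to the second. Put
\[
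N_\pi=\W(\pi^\circ).
\]
No rule of Figure~\ref{fig:rules} inspects terms, so a skeleton remains one,
with the same types and weight, when the terms in its process are changed. In
particular, $\pi^\circ$ serves as a skeleton for $P\rho$, whatever $\rho$ is.
Write its conclusion as $\Gamma_0;\Delta_0\vdash P\rho::z:C$.

\begin{definition}[Tickets and Balance]
A \emph{ticket on $x$} is an assignment $x:A$, where $A$ is ground or has
outermost connective $\otimes$, $\multimap$, $\oplus$, $\&$ or $!_1$. We work
with formal integer combinations of tickets, ordered coefficientwise. Put
\[
\tk{x:1}=0,\qquad\tk{x:{!_pA}}=\tk{x_p:A}=p\cdot(x:{!_1A}),\qquad
\tk{x:A}=(x:A)\ \text{ otherwise},
\]
and extend $\tk{\cdot}$ additively to environments. A skeleton $\sigma$ of
$\Gamma;\Delta\vdash Q::T$ \emph{needs} the tickets $\tk{\Gamma,\Delta}$. Its
\emph{balance} is
\[
\bal(\sigma)=\tk{T}-\tk{\Gamma,\Delta}.
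\]
The weight and the balance of a finite family of skeletons are the sums over its
members.
\end{definition}

Each instance of a provider or client rule has a \emph{principal ticket}. This
is $x:{!_1A}$ for $!_pR$ and $\cpy$. For the other rules it is the assignment to
the subject $x$ in the conclusion. A skeleton ending in a client rule needs its
principal ticket.

\begin{definition}[States]\label{def:state}
A \emph{state} for a process $Q$ consists of a finite family $S$ of skeletons,
typing processes $Q_1,\dots,Q_k$, and of names $\tilde x$ not declared in the
conclusion of $\pi^\circ$, such that
$Q\equiv(\nu\tilde x)(Q_1\mid\dots\mid Q_k)$ and:
\begin{itemize}
\item[(a)] the members of $S$ offer distinct names, and each offer either is
$z:C$ or is on a name in $\tilde x$;
\item[(b)] $\bal(S)\ge\bal(\pi^\circ)$.
\end{itemize}
The state is \emph{flat} if no member ends in $1L$, $1R$, $!L$ or $\cut$.
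\end{definition}

The members of a flat state type threads, and we identify each with its thread.
A member is a \emph{provider} or a \emph{client} if its last rule is one.

\subsection{Polytime Soundness}
\begin{lemma}[Unpacking]\label{lem:flat}
If $Q$ has a state, then it has a flat state of no greater weight.
\end{lemma}
\begin{proof}
A member ending in $1L$ or $!L$ is replaced by its premise, which has the same
offer and balance. A member ending in $1R$ has balance at most $0$ and is
deleted. A member ending in $\cut$ is replaced by its two premises, the cut name
$x$ being chosen fresh and added to $\tilde x$. This does not lower the balance,
because the two occurrences of $\tk{x:A}$ cancel and
$\tk{\Gamma_1}+\tk{\Gamma_2}\le\tk{\Gamma}$. Each operation gives a state for
$Q$ of smaller weight, so repeating them leads to a flat state.
\end{proof}

\begin{lemma}[Matching]\label{lem:match}
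In a flat state, let two members form a redex with subject $x$. Then
$x\in\tilde x$, and the two are a provider and a client with the same principal
ticket. If the provider ends in $!_pR$, then $p\ge1$. Moreover, a member which
is not a server belongs to at most one redex.
\end{lemma}
\begin{proof}
Condition (b) says that
\[
\text{total needs of }S\ \le\ \text{total offers of }S-\tk{z:C}
+\tk{\Gamma_0,\Delta_0}.
\]
Keep only the tickets on $x$. By (a), we get
\begin{equation}\label{eq:need}
\text{total needs of }S\text{ on }x\ \le\ \tk{x:A}
\end{equation}
for a single type $A$. Namely, if $x\in\tilde x$ is offered, then $A$ is the
offered type. If $x$ is declared in $\Gamma_0,\Delta_0$, then $A$ is the
declared type, reading $x_p:B$ as $x:{!_pB}$. In all other cases, including
$x=z$, we take $A=1$.

By (a), the two members are not both providers. If both were clients, then
$\tk{x:A}$ would contain at least two tickets, so $A$ would be some $!_pB$. Both
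members would then end in $\cpy$ and be senders, which do not form a redex.

So one is a provider, which offers $x$, and the other is a client, whose
principal ticket $t$ satisfies $t\le\tk{x:A}$ by~\eqref{eq:need}. In particular
$A\ne1$, so $x\ne z$. By (a), $x\in\tilde x$, and the provider's offer is $x:A$.
Now $t\le\tk{x:A}$ shows that the provider has principal ticket $t$, and that
$p\ge1$ if $A={!_pB}$.

Finally, the client's partner is determined as the only member offering $x$. If
the provider is not a server, then $\tk{x:A}=t$, and by~\eqref{eq:need} its
partner is the only member needing $t$. A \texttt{let} or \texttt{if} belongs to
no redex other than itself.
\end{proof}

\begin{lemma}[Descent]\label{lem:step}
If $Q$ has a state $S$ and $Q\mapsto R$, then $R$ has a state of weight less
than $\W(S)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:flat} we may assume that $S$ is flat. By
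Lemma~\ref{lem:local}, the step fires a redex of $S$. If this is a \texttt{let}
or an \texttt{if}, replace the member by the appropriate premise, substituting
the sampled value in the first case. Offer and balance are unchanged, and the
weight drops.

Otherwise, by Lemma~\ref{lem:match}, the redex consists of a provider and a
client with a common principal ticket $t$, as in one row of the following table.
\[
\begin{array}{l|l|l|l}
t&\text{provider}&\text{client}&r\\\hline
x:A\otimes B&{\otimes}R&{\otimes}L&\tk{x:B}+\tk{y:A}\\
x:A\multimap B&{\multimap}R&{\multimap}L&\tk{x:B}-\tk{y:A}\\
x:A_1\oplus A_2&{\oplus}R_i&{\oplus}L&\tk{x:A_i}\\
x:A_1\mathbin{\&}A_2&\&R&\&L_i&\tk{x:A_i}\\
x:G&GR&GL&0\\
x:{!_1A}&!_pR\quad(p\ge1)&\cpy&\tk{y:A}
\end{array}
\]
If a channel is sent, rename so that both rules bind the same fresh name $y$,
and add $y$ to $\tilde x$. Replace each of the two members by its premises, with
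three provisos:
\begin{itemize}
\item for ${\oplus}L$ and $\&R$, keep only the selected premise;
\item for $GL$, substitute the received value;
\item for $!_pR$ with premise $\sigma$, keep both $\sigma$ and the skeleton
obtained by applying $!_{p-1}R$ to $\sigma$, which types the same server.
\end{itemize}
The processes of the new family compose to $R$, up to $\equiv$.

\emph{Condition (a).} Exactly one new member inherits the client's offer. Each
other new member offers $x$ or $y$, no two of them the same name, and these
names are in $\tilde x$.

\emph{Condition (b).} Compare premises with conclusions in
Figure~\ref{fig:rules}. In every row,
\begin{center}
replacing the provider changes the balance by at least $r-t$,\\
replacing the client changes the balance by at least $t-r$.
\end{center}
Indeed, outside $!_pR$, the assignments to $x$ and $y$ displayed in the rule
contribute exactly these amounts. The remaining needs are passed on unchanged,
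or split subject to $\tk{\Gamma_1}+\tk{\Gamma_2}\le\tk{\Gamma}$, or, in $GR$,
dropped. For $!_pR$, the balance goes from $p\,(t-\tk{\Gamma})$ to
$(p-1)(t-\tk{\Gamma})+(r-\tk{\Gamma})$, a change of exactly $r-t$. The two lower
bounds sum to zero, so (b) is preserved.

\emph{Weight.} Replacing a member other than a server lowers the weight.
Replacing a server preserves it, because
$1+p\,\W(\sigma)=\W(\sigma)+\bigl(1+(p-1)\W(\sigma)\bigr)$. The client is not a
server, so the total weight drops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
The family consisting of $\pi^\circ$ alone, with $\tilde x$ empty, is a state
for $P\rho$ of weight $N_\pi$. Weights are natural numbers, so by
Lemma~\ref{lem:step} at most $N_\pi$ steps can be taken from $P\rho$. Reduction
never creates a function symbol or alters its index. Each step therefore costs
$1$, or at most $1+\comof(f)(q(\rho))$ for some $f_q$ occurring in $P$.
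\end{proof}

\section{Typable Processes and Confluence}\label{sect:conf}
We now derive the Confluence Theorem of~\cite{DLG} and its corollary. Call $Q$
\emph{reachable} if $P\rho\mapsto^*Q$ for some typable $P$ and some $\rho$. This
includes every closed typable process. By Lemmas~\ref{lem:flat}
and~\ref{lem:step}, a reachable process has a flat state. Transitions lift to
distributions: if $R_i\xrightarrow{\alpha}\EE_i$ for every $i$, we write
$\{R_i^{r_i}\}_i\xRightarrow{\alpha}\sum_ir_i\cdot\EE_i$.

\begin{theorem}[Confluence]\label{th:conf}
Let $Q$ be reachable, with $Q\xrightarrow{\alpha}\DD$ and
$Q\xrightarrow{\beta}\EE$. Then at least one of the following holds:
\begin{enumerate}
\item $\alpha=\beta=\tau$ and $\DD=\EE$;
\item $\alpha$ and $\beta$ are visible and have the same subject;
\item $\DD\xRightarrow{\beta}\FF$ and $\EE\xRightarrow{\alpha}\FF$ for some $\FF$.
\end{enumerate}
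\end{theorem}
\begin{proof}
Take a flat state for $Q$, with $\tilde x$ renamed away from the two labels. By
Lemma~\ref{lem:local}, each transition is performed by one or two threads. Say
that it \emph{consumes} those of them which are not servers.

Suppose that some thread is consumed by both transitions. If both are visible,
we are in case~2. If both are silent, they fire the same redex by
Lemma~\ref{lem:match}, and we are in case~1. The mixed case cannot occur: a
thread acting visibly has its subject outside $\tilde x$, so by
Lemma~\ref{lem:match} it is in no redex.

Otherwise $Q\equiv(\nu\tilde x)(X\mid Y\mid Z)$, where $X$ and $Y$ collect the
threads consumed by the first and by the second transition, and $Z$ collects the
rest, including all servers. The first transition replaces $X$ by $X_i$ with
probability $r_i$. Here $X_i$ includes any new copy of a server's body, and the
restriction of any name exchanged internally. Likewise, the second replaces $Y$
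by $Y_j$ with probability $s_j$. Each transition leaves in place the threads
which perform the other. All channel outputs are still bound, so
Lemma~\ref{lem:local} applies again and gives case~3, with
\[
\FF=\bigl\{\bigl((\nu\tilde x)(X_i\mid Y_j\mid Z)\bigr)^{r_is_j}\bigr\}_{i,j}.
\qedhere
\]
\end{proof}

Evaluation $\Rrightarrow$ is defined inductively. If $Q$ is irreducible, then
$Q\Rrightarrow\{Q^1\}$. If $Q\to\{R_i^{r_i}\}_i$ and $R_i\Rrightarrow\EE_i$ for
every $i$, then $Q\Rrightarrow\sum_ir_i\cdot\EE_i$. Since termination is already
known, Newman's argument~\cite{Newman} shows that the result is unique.

\begin{corollary}[Strategy Irrelevance]
For every reachable $Q$ there is exactly one distribution $\nf(Q)$ such that
$Q\Rrightarrow\nf(Q)$.
\end{corollary}
\begin{proof}
We use induction on the greatest length of a reduction sequence from $Q$, which
is finite by Theorem~\ref{th:poly}. The claim is clear if $Q$ is irreducible.
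Otherwise $\nf$ is defined on all proper reducts of $Q$, and we extend it
linearly to distributions. The evaluations of $Q$ are then the $\nf(\DD)$ with
$Q\to\DD$. Let $Q\to\DD$ and $Q\to\EE$. By Lemma~\ref{lem:local} and
Theorem~\ref{th:conf}, either $\DD=\EE$, or $\DD\xRightarrow{\tau}\FF$ and
$\EE\xRightarrow{\tau}\FF$ for some $\FF$. In the latter case, uniqueness for
the processes in the supports of $\DD$ and $\EE$ gives
$\nf(\DD)=\nf(\FF)=\nf(\EE)$.
\end{proof}

\section{Conclusion}
\subparagraph*{Contributions.}
Polytime soundness, confluence and strategy irrelevance for \piDIBLL\ all follow
from the two conditions of Definition~\ref{def:state}. The three results are due
to Dal Lago and Giusti~\cite{DLG}. What is added here is the proof, and the
observation that the number of steps is bounded independently of $\rho$. The
latter explains why an iterator, which they propose as future work, is needed to
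express adversaries that make a growing number of oracle queries.

\subparagraph*{Future Work.}
A state forgets that cuts form a tree, and so does not exclude cyclic waiting.
For this reason the argument gives neither subject reduction nor progress. It
would be interesting to know how little must be added to recover progress. With
an iterator, grades could no longer be frozen at one value of the parameter, and
weights would again have to depend on it.

\subparagraph*{Related Work.}
Counting a box as many times as its grade goes back to Bounded Linear
Logic~\cite{GSS}. Weights on session type derivations appear in Dal Lago and Di
Giamberardino's soft session types~\cite{Soft}, and then in~\cite{DLG}, whose
argument is the only earlier one for Theorem~\ref{th:poly} that we know of. A
recent soundness proof for a related $\lambda$-calculus with loops~\cite{DLG26}
also retypes each reduct with a derivation of smaller polynomial weight.

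Two other works are closest in method. Das, Hoffmann and Pfenning~\cite{DHP}
bound the work of a multiset of session-typed processes by a potential, in a
linear calculus without replicated servers. Choudhury, Eades, Eisenberg and
Weirich~\cite{CEEW} prove a graded $\lambda$-calculus sound for a heap whose
cells carry decreasing allowances, through an invariant relating demand to
supply. Our states combine these two ideas, and keep no order of dependency
among their members. The balance is a signed count in the spirit of van
Benthem's count invariant~\cite{vB}, and it plays the role of the balanced
environments of Gay and Hole~\cite{GH}. Finally, it is classical that
communications on linear channels, and calls to a unique replicated server,
commute with other steps~\cite{KPT,San}. Lemma~\ref{lem:match} obtains the
uniqueness of partners on which this rests from the inequality that also gives
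the time bound.

\end{document}
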